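\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Fk}{\mathcal{F}_{\kappa}}
\newcommand{\Ek}{\mathcal{E}_{\kappa}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp Poincar\'e and Sobolev inequalities for vector fields]{Sharp Poincar\'e and Sobolev inequalities for vector fields\\ on spheres and convex hypersurfaces}
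\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Poincar\'e inequality of Di Fratta, Slastikov and Zarnescu on $\Sp^2$ by a remainder term, whose optimal constant we find for every anisotropy $\kappa$ and on every sphere $\Sp^d$, $d\geq2$. When the normal field is the only extremal, the remainder is the Dirichlet integral of the modulus, and it yields sharp Sobolev and logarithmic Sobolev inequalities. We also prove that, with curvature weights, the Poincar\'e inequality holds with the same sharp constant on all closed hypersurfaces of positive curvature precisely when $\kappa\leq 2d+1$.

\vspace{6pt}
\noindent\textbf{Keywords.} Poincar\'e inequality, Sobolev inequality, convex hypersurfaces, zonoids, micromagnetics
\end{abstract}

\maketitle

\section{Introduction}

The scalar Poincar\'e inequality on the sphere belongs to two larger families of sharp inequalities. One consists of the Sobolev and logarithmic Sobolev inequalities \cite{BVV,Beckner,DEKL}, which detect when constants stop being optimal in nonlinear variational problems. The other consists of the Poincar\'e inequalities on boundaries of convex bodies, which are infinitesimal forms of the Brunn--Minkowski inequality \cite{Colesanti,KM}. For vector fields, an energy that distinguishes the normal direction couples the Cartesian components, and applying the scalar results one component at a time does not give the right constants.

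Such an energy describes thin ferromagnetic shells. Let $d\geq2$, let $n$ be the outer unit normal of $\Sp^d$, and for $\kappa\in\RR$ and $u\in H^1(\Sp^d,\RR^{d+1})$ set
\begin{equation}\label{eq:energy}
\Fk(u):=\int_{\Sp^d}|\nabla u|^2+\kappa\int_{\Sp^d}(u\cdot n)^2,\qquad \cN(u):=\int_{\Sp^d}|u|^2 .
\end{equation}
Define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(\kappa):=\begin{cases}\kappa+d&\text{if }\kappa\leq-d-2,\\[2pt]
\frac12\Big(\kappa+2d+2-\sqrt{(\kappa+2d-2)^2+16d}\Big)&\text{if }\kappa>-d-2.\end{cases}
\end{equation}
This function is increasing, with $\gamma(-d-2)=-2$, $\gamma(0)=0$, $\gamma(2d+1)=1$ and $\gamma(+\infty)=2$.

For $d=2$, Di Fratta, Slastikov and Zarnescu \cite[Theorem 1]{DSZ} used vector spherical harmonics to prove the sharp inequality $\Fk\geq\gamma\,\cN$ and to find its extremals. They deduced that $\pm n$ are the micromagnetic ground states when $\kappa\leq-4$. A counterpart on the circle was obtained, again by Fourier expansion, by Di Fratta, Fiorenza and Slastikov \cite{DFS}. For other critical points of $\Fk$ among unit vector fields see \cite{MS,GMM}. Our aim is to extend the inequality of \cite{DSZ} in both of the directions known in the scalar case.

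\medskip
\noindent\textbf{Main results.} We write $u_\tau:=u-(u\cdot n)n$ for the tangential part of $u$, and
\[
\Ek(u):=\Fk(u)-\gamma(\kappa)\,\cN(u)
\]
for the deficit in the Poincar\'e inequality.

\begin{theorem}[Poincar\'e inequality with sharp remainder]\label{thm:sphere}
Let $d\geq2$ and $u\in H^1(\Sp^d,\RR^{d+1})$. If $\kappa<-d-2$, then
\begin{equation}\label{eq:modulus}
\Ek(u)\geq\theta\int_{\Sp^d}\big|\nabla|u|\big|^2,\qquad \theta=\theta(\kappa):=\frac{\kappa+d+2}{\kappa+d-2}\in(0,1),
\end{equation}
with equality only for constant multiples of $n$. If $\kappa\geq-d-2$, then
\begin{equation}\label{eq:twisted}
\Ek(u)\geq\Big(1-\frac\gamma2\Big)\Big(1-\frac{|\gamma|}2\Big)\int_{\Sp^d}|\nabla w|^2,\qquad w:=u_\tau+\frac{2}{2-\gamma}(u\cdot n)n .
\end{equation}
Both constants are optimal for each $\kappa$. Moreover, $\Ek(u)=0$ if and only if, for some $c_0\in\RR$ and $e\in\RR^{d+1}$,
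\begin{equation}\label{eq:extremals}
u=c_0n+e-\frac\gamma2(e\cdot n)n,\qquad\text{with }\ e=0\ \text{ if }\kappa<-d-2,\quad c_0=0\ \text{ if }\kappa>-d-2 .
\end{equation}
\end{theorem}

Let $\|\cdot\|_p$ be the $L^p$ norm for the uniform probability measure $\mu$ on $\Sp^d$, and put
\[
\cH_p(u):=\frac{\|u\|_p^2-\|u\|_2^2}{p-2}\quad(p\neq2),\qquad \cH_2(u):=\frac12\int_{\Sp^d}|u|^2\log\frac{|u|^2}{\|u\|_2^2}\dd\mu .
\]
These quantities are nonnegative, and vanish only when $|u|$ is constant.

\begin{theorem}[Sobolev and $L^p$ inequalities]\label{thm:sobolev}
Let $d\geq2$.
\begin{enumerate}[\rm(i)]
\item Let $1\leq p<\infty$, with $p\leq 2d/(d-2)$ if $d\geq3$. The largest constant $\Lambda$ such that
\begin{equation}\label{eq:sobolev}
\int_{\Sp^d}\big(|\nabla u|^2+\kappa(u\cdot n)^2\big)\dd\mu\geq\gamma(\kappa)\|u\|_2^2+\Lambda\,\cH_p(u)\qquad\text{for all }u\in H^1(\Sp^d,\RR^{d+1})
\end{equation}
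is $\Lambda=d\,\theta(\kappa)$ if $\kappa<-d-2$, and then only constant multiples of $n$ give equality. It is $\Lambda=d$ if $\kappa=0$, and $\Lambda=0$ for all other $\kappa$.
\item Let $2<p<\infty$. The inequality
\begin{equation}\label{eq:Lp}
\int_{\Sp^d}\nabla u:\nabla\big(|u|^{p-2}u\big)+\kappa\int_{\Sp^d}|u|^{p-2}(u\cdot n)^2\geq(\kappa+d)\int_{\Sp^d}|u|^p
\end{equation}
holds for all $u\in C^1(\Sp^d,\RR^{d+1})$ if and only if $\kappa\leq 2-d-p^2/(p-1)$.
\end{enumerate}
\end{theorem}

Rotational symmetry turns out not to be needed for the Poincar\'e inequality. By an \emph{ovaloid} we mean the boundary $M$ of a convex body $K\subset\RR^{d+1}$, when it is smooth and its principal curvatures $\lambda_1,\dots,\lambda_d$ are positive. Let $n$ be its outer normal, $A=\nabla n$ its shape operator, $H=\tr A$ and $\lambda_{\max}=\max_j\lambda_j$. We use the Dirichlet form of \cite{Colesanti},
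\[
\cD(f):=\int_M A^{-1}\nabla f\cdot\nabla f,
\]
summed over Cartesian components for vector fields, and we set
\begin{equation}\label{eq:energyM}
\Fk(u):=\cD(u)+\kappa\int_M\frac Hd\,(u\cdot n)^2,\qquad \cN(u):=\int_M\Big(\frac Hd\,(u\cdot n)^2+Au_\tau\cdot u_\tau\Big).
\end{equation}
On $\Sp^d$ these are the functionals \eqref{eq:energy}. As before, $\Ek=\Fk-\gamma\,\cN$. Recall that $K$ is a \emph{zonoid} if, after a translation, its support function is $h(y)=\int_{\Sp^d}|y\cdot\xi|\dd\sigma(\xi)$ for a finite positive measure $\sigma$. Balls and ellipsoids are zonoids.

\begin{theorem}[Poincar\'e inequality on convex hypersurfaces]\label{thm:convex}
Let $d\geq2$ and let $M=\partial K\subset\RR^{d+1}$ be an ovaloid.
\begin{enumerate}[\rm(a)]
\item Suppose that $\gamma(\kappa)\lambda_{\max}<H$ on $M$. This holds for every $M$ if $\kappa\leq2d+1$, and for every $\kappa$ if $2\lambda_{\max}\leq H$. Then
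\begin{equation}\label{eq:poincareM}
\Fk(u)\geq\gamma(\kappa)\,\cN(u)\qquad\text{for all }u\in H^1(M,\RR^{d+1}),
\end{equation}
with equality exactly for the fields \eqref{eq:extremals}.
\item For $\kappa>2d+1$, the largest constant that can replace $\gamma(\kappa)$ in \eqref{eq:poincareM} on all ovaloids is $1<\gamma(\kappa)$. If $d=2$, only round spheres satisfy \eqref{eq:poincareM} for all $\kappa$.
\item Inequality \eqref{eq:twisted}, with $\cD(w)$ in place of the integral, holds on $M$ if $-d-2\leq\kappa\leq0$. It holds also for $\kappa>0$ if $2\lambda_{\max}\leq H$. In both cases the constant is optimal.
\item Let $\kappa<-d-2$. If $K$ is a zonoid, then $\Ek(u)\geq\theta\,\cD(|u|)$, the constant is optimal, and only constant multiples of $n$ give equality. On an arbitrary ovaloid this inequality holds with $\frac45\theta$ in place of $\theta$, and there are ovaloids on which it fails with $\theta$.
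\end{enumerate}
\end{theorem}

\begin{remark}
As observed in \cite{DSZ}, the micromagnetic constraint $|u|=1$ amounts to $\|u\|_2=\|u\|_4=1$, and the Poincar\'e inequality is obtained by dropping the second condition. Theorem~\ref{thm:sobolev} gives the optimal linear penalty for violating it: for $d=2$, $\kappa<-4$ and $\|u\|_2=1$,
\[
\frac1{4\pi}\Fk(u)\geq\kappa+2+\Big(1+\frac4\kappa\Big)\big(\|u\|_4^2-1\big).
\]
More generally, for $\Lambda>0$ the fields $\pm n$ minimize $|\Sp^d|^{-1}\Fk-\Lambda\cH_p$ on $\{\|u\|_2=1\}$ if and only if $\kappa<-d-2$ and $\Lambda\leq d\,\theta$. Part (ii) exhibits the threshold $-4$ of \cite{DSZ} as the value of $-p^2/(p-1)$ at $p=2$.
\end{remark}

\begin{remark}
The pointwise bound $|\nabla u|\geq|\nabla|u||$ gives only $\Fk(u)\geq\kappa\,\cN(u)+\int|\nabla|u||^2$ for $\kappa<0$. The point of \eqref{eq:modulus} is that the full Poincar\'e constant $\kappa+d$ is kept. For $\kappa\geq-d-2$, $\kappa\neq0$, some extremals have nonconstant modulus, so no remainder of this form exists. This is why $w$ appears in \eqref{eq:twisted}.
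\end{remark}

\begin{remark}
The weights in \eqref{eq:energyM} cannot simply be omitted. Indeed, $\gamma(\kappa)=\kappa/(d+1)+O(\kappa^2)$, so constant fields violate the unweighted inequality for small $\kappa\ne0$ whenever $\int_M n\otimes n$ is not a multiple of the identity. We do not know whether the constant $\theta$ in (d) is valid for all centrally symmetric $K$.
\end{remark}

Section~\ref{sec:setup} collects the scalar inequalities that we use and splits the Dirichlet form into normal and tangential parts. Section~\ref{sec:repr} represents the deficit first by completing squares, and then as an average over great circles. Section~\ref{sec:proof} establishes a nonlinear inequality on the circle, which is the main step towards \eqref{eq:modulus}, and proves the three theorems.

\section{Notation and setup. Normal and tangential components}\label{sec:setup}

From now on $M$ is an ovaloid, and integrals without a domain are over $M$ unless we say otherwise. We rely on two scalar results. Colesanti \cite[Theorem 1]{Colesanti} proved that $\cD(f)\geq\int Hf^2$ whenever $\int f=0$. Consequently,
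\begin{equation}\label{eq:colesanti}
\cD(f)\geq\min_{s\in\RR}\int H(f-s)^2\qquad\text{for all }f\in H^1(M),
\end{equation}
and the minimum is attained at $s=0$ if $\int Hf=0$. On the sphere, for $p$ as in Theorem~\ref{thm:sobolev}(i), we have
\begin{equation}\label{eq:beckner}
\int_{\Sp^d}|\nabla f|^2\dd\mu\geq d\,\cH_p(f)\qquad\text{for all }f\in H^1(\Sp^d),
\end{equation}
with optimal constant; see \cite{BVV,Beckner} and \cite[Theorem 1 and Corollary 2]{DEKL}.

Let $D$ be the covariant derivative on $M$. For a constant vector $e$ we have
\begin{equation}\label{eq:e}
\nabla(e\cdot n)=Ae_\tau,\qquad De_\tau=-(e\cdot n)A,\qquad \cD(e\cdot n,f)=\int e_\tau\cdot\nabla f=\int H(e\cdot n)f ,
\end{equation}
where a quadratic form and its polarization are denoted by the same letter.

Write $u=fn+v$ with $v$ tangent. In an orthonormal basis $\tau_1,\dots,\tau_d$ of principal directions,
\[
\partial_ju=(\partial_jf-\lambda_jv_j)\,n+(D_jv+f\lambda_j\tau_j).
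\]
Thus $\cD(u)=X(f,v)+Y(f,v)$, where
\[
X(f,v):=\int\sum_j\lambda_j^{-1}(\partial_jf-\lambda_jv_j)^2,\qquad Y(f,v):=\int\sum_j\lambda_j^{-1}|D_jv+f\lambda_j\tau_j|^2 .
\]
Both terms are nonnegative, and neither changes when a constant vector is added to $u$. Put
\[
\cA(v):=\int Av\cdot v,\qquad \cB(v):=\int\sum_j\lambda_j^{-1}|D_jv|^2-\cA(v)=\cD(v)-2\cA(v).
\]
Expanding the squares and integrating by parts, we obtain
\begin{equation}\label{eq:XY}
X(f,v)=\cD(f)-2\int v\cdot\nabla f+\cA(v),\qquad
Y(f,v)=\int Hf^2-2\int v\cdot\nabla f+\cA(v)+\cB(v).
\end{equation}

\begin{lemma}\label{lem:B}
Let $v$ be a tangent field of class $H^1$. Then:
\begin{enumerate}[\rm(i)]
\item $\cB(v+e_\tau)=\cB(v)$ for all $e\in\RR^{d+1}$;
\item $X(g,v)+\cB(v)\geq0$ for all $g\in H^1(M)$;
\item $\cB(v)\geq0$ if $2\lambda_{\max}\leq H$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:e}, $\cB(e_\tau,z)=-\int(e\cdot n)\Div z-\int\nabla(e\cdot n)\cdot z=0$ for every tangent field $z$.

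(ii) The Cauchy--Schwarz inequality gives $(\Div v)^2\leq H\sum_j\lambda_j^{-1}|D_jv|^2$. Adding a constant to $g$, we may assume $\int Hg=0$. By \eqref{eq:XY} and \eqref{eq:colesanti},
\[
X(g,v)+\cB(v)\geq\int\Big(Hg^2+2g\Div v+\frac{(\Div v)^2}H\Big)\geq0 .
\]

(iii) The matrix $\int H(I-n\otimes n)$ is positive definite, so by (i) we may assume $\int Hv=0$. Applying \eqref{eq:colesanti} to the Cartesian components of $v$ gives $\cD(v)\geq\int H|v|^2\geq2\cA(v)$.
\end{proof}

\section{Representations of the energy}\label{sec:repr}

We keep the notation $u=fn+v$, and we use the parameters
\[
k:=2-d-\kappa\in[4,\infty)\quad\text{if }\kappa\leq-d-2,\qquad r:=1-\frac\gamma2\in(0,2]\quad\text{if }\kappa\geq-d-2 .
\]
In the first range $\gamma=2-k$ and $\theta=1-4/k$. In the second, \eqref{eq:gamma} gives $(\kappa-\gamma)(2-\gamma)=2d\gamma$, that is, $(\kappa-\gamma)/d=2(1-r)/r$. Therefore
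\begin{align}
\Ek(u)&=\cD(u)-\int Hf^2+(k-2)\cA(v)&&\text{if }\kappa\leq-d-2,\label{eq:Ek}\\
\Ek(u)&=\cD(u)+\frac{2(1-r)}r\int Hf^2-2(1-r)\cA(v)&&\text{if }\kappa\geq-d-2.\label{eq:Er}
\end{align}

\begin{proposition}\label{prop:squares}
If $\kappa\leq-d-2$, then
\begin{equation}\label{eq:squaresk}
\Ek(u)=\cD(f)-4\int v\cdot\nabla f+k\cA(v)+\cB(v)=\theta\,\cD(f)+kX(2f/k,v)+\cB(v).
\end{equation}
If $\kappa\geq-d-2$ and $g:=f/r$, so that $w=gn+v$, then
\begin{equation}\label{eq:squaresr}
\Ek(u)=r^2X(g,v)+r(2-r)Y(g,v)+(1-r)^2\cB(v).
\end{equation}
\end{proposition}

\begin{proof}
Insert $\cD(u)=X(f,v)+Y(f,v)$ and \eqref{eq:XY} into \eqref{eq:Ek} and \eqref{eq:Er}. This gives \eqref{eq:squaresk}, and shows that both sides of \eqref{eq:squaresr} are equal to
\[
r^2\cD(g)-4r\int v\cdot\nabla g+r(2-r)\int Hg^2+2r\cA(v)+\cB(v).\qedhere
\]
\end{proof}

The second representation is a version of the classical formula for the mixed area measures of a zonoid \cite[Section 5.3]{Schneider}. We include a proof of the form that we need. Great circles of $\Sp^d$ are parametrized by arc length.

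\begin{proposition}\label{prop:circles}
If $K$ is a zonoid, there is a finite positive measure $m$ on the set of great circles such that
\begin{equation}\label{eq:circles}
\int_M\tr\big(A\,Q(n)\big)=\int\!\!\int_0^{2\pi}Q(c)c'\cdot c'\dd t\dd m(c)
\end{equation}
for every continuous field of symmetric linear maps $Q(y):y^\perp\to y^\perp$, $y\in\Sp^d$.
\end{proposition}

For $M=\Sp^d$ one can simply take a multiple of the rotation invariant measure.

\begin{proof}
Let $W(y)$ be the Hessian of the $1$-homogeneous support function $h$, restricted to $y^\perp$. It equals $A^{-1}$ at the point with normal $y$. The change of variables $y=n$ gives
\begin{equation}\label{eq:gauss}
\int_M\tr\big(A\,Q(n)\big)=\int_{\Sp^d}\tr(Q\cof W)\dd y .
\end{equation}
Convolve $h$ with a radial mollifier supported in the ball of radius $\eps$, and let $\delta_\eps$ be the one-dimensional marginal of the mollifier. The Hessian of the convolution is $2\int\delta_\eps(y\cdot\xi)\,\xi\otimes\xi\dd\sigma(\xi)$. Its restriction $W_\eps(y)$ to $y^\perp$, as a quadratic form, converges to $W(y)$ uniformly on $\Sp^d$. By the Cauchy--Binet formula,
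\[
\cof W_\eps(y)=\frac{2^{d-1}}{(d-1)!}\int_{(\Sp^d)^{d-1}}\prod_{i=1}^{d-1}\delta_\eps(y\cdot\xi_i)\;\zeta\otimes\zeta\dd\sigma^{\otimes(d-1)}(\xi),\qquad\zeta:=\xi_1\times\dots\times\xi_{d-1}\times y .
\]

Only linearly independent $\xi_1,\dots,\xi_{d-1}$ contribute. For these, let $[\xi]:=|\xi_1\wedge\dots\wedge\xi_{d-1}|\leq1$, let $V$ be their span, and let $c=c_\xi$ be the great circle orthogonal to $V$. Write $y=z+\sqrt{1-|z|^2}\,c(t)$ with $z\in V$, $|z|<1$. Then $\mathrm dy=\mathrm dz\dd t$ and $\zeta=\pm[\xi]\sqrt{1-|z|^2}\,c'(t)$. The function $[\xi]\prod_i\delta_\eps(z\cdot\xi_i)$ is a probability density on $V$ which concentrates at the origin. Hence
\[
\int_{\Sp^d}\prod_i\delta_\eps(y\cdot\xi_i)\,Q\zeta\cdot\zeta\dd y\longrightarrow[\xi]\int_0^{2\pi}Q(c)c'\cdot c'\dd t\qquad(\eps\to0),
\]
and the left side is bounded by $2\pi\sup|Q|$. Dominated convergence gives \eqref{eq:circles}, with $m$ the image of $\frac{2^{d-1}}{(d-1)!}[\xi]\,\sigma^{\otimes(d-1)}$ under $\xi\mapsto c_\xi$.
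\end{proof}

Let $K$ be a zonoid, let $u$ be smooth, and put $U:=u\circ n^{-1}\circ c$ for each great circle $c$. If $\varphi$ is a smooth function on $\Sp^d$, then $\nabla(\varphi\circ n)=A\,(\nabla\varphi)\circ n$. So the choice $Q=\nabla\varphi\otimes\nabla\varphi$ gives
\begin{equation}\label{eq:Dcircles}
\cD(\varphi\circ n)=\int\!\!\int_0^{2\pi}\big((\varphi\circ c)'\big)^2\dd t\dd m(c).
\end{equation}
Taking also $Q(n)=f^2I$ and $Q(n)=v\otimes v$, we deduce from \eqref{eq:Ek} that, for $\kappa\leq-d-2$,
\begin{equation}\label{eq:Ecircles}
\Ek(u)=\int\!\!\int_0^{2\pi}\Big(|U'|^2-(U\cdot c)^2+(k-2)(U\cdot c')^2\Big)\dd t\dd m(c).
\end{equation}

\section{Proof of the inequalities (Theorems \ref{thm:sphere}, \ref{thm:sobolev} and \ref{thm:convex})}\label{sec:proof}

We begin with the estimate on a single circle. A change of the polar angle turns the functional into a quadratic form plus a correction, and the correction is absorbed after subtracting an exact derivative. The combination of Wirtinger's inequality with an integration by parts of the cubic term is modelled on the proof by \'Emery and Yukich \cite{EY} of the logarithmic Sobolev inequality on the circle.

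\begin{lemma}\label{lem:circle}
Let $k>4$ and $\theta=1-4/k$. Let $a,b$ be $2\pi$-periodic functions of class $H^1$, and let $\rho=\sqrt{a^2+b^2}$. Then
\[
J:=\int_0^{2\pi}\Big(a'^2+b'^2-4ba'+(k-1)b^2-\theta\rho'^2\Big)\dd t\geq\frac\theta9\int_0^{2\pi}\frac{b^4}{\rho^2}\dd t,
\]
where the last integrand is $0$ at the zeros of $\rho$.
\end{lemma}

\begin{proof}
In this proof all integrals are over $[0,2\pi]$. Almost every translate of a smooth closed plane curve avoids the origin. By density and the lower semicontinuity of $\int\rho'^2$, we may therefore assume that $a,b$ are smooth and $\rho>0$. Write $(a,b)=\rho(\cos\phi,\sin\phi)$, with $\phi$ periodic modulo $2\pi$. Since $-4\int ba'=2\int\rho^2\phi'$,
\[
J=\int\Big(\frac4k\rho'^2+\rho^2\big(\phi'^2+2\phi'+(k-1)\sin^2\phi\big)\Big).
\]

\emph{Step 1. Change of variables.} Let $\omega:=\sqrt k/2>1$, so that $\omega^{-2}=1-\theta$ and $k-1=\omega^2(3+\theta)$. Let $\psi$ be the polar angle of $(\cos\phi,\omega\sin\phi)$, and set
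\[
R:=\rho/\omega,\qquad C:=\cos\psi,\qquad S:=\sin\psi,\qquad T:=1-\theta S^2\in(0,1],\qquad \alpha:=RC,\qquad\beta:=RS .
\]
These six functions are periodic, and
\[
\sin^2\phi=\frac{S^2}{\omega^2T}\leq S^2,\qquad\phi'=\frac{\psi'}{\omega T}.
\]
Hence
\begin{align}
J&=\int\Big(R'^2+R^2\Big(\frac{\psi'^2}{T^2}+\frac{2\omega\psi'+(k-1)S^2}T\Big)\Big)\notag\\
&=J_0+\theta\int\beta^2\Big(\frac{1+T}{T^2}\psi'^2+\frac{2\omega\psi'+(k-1)S^2}T\Big),\label{eq:J}
\end{align}
where $J_0$ is the integral in the first line with $T$ replaced by $1$.

\emph{Step 2. The quadratic part.} Put $Z:=\alpha'-2\omega\beta$. As $\int R^2\psi'=-2\int\beta\alpha'$, we have $J_0=\int(Z^2+\beta'^2-\beta^2)$. The mean values satisfy $\bar Z=-2\omega\bar\beta$. Wirtinger's inequality then gives $\int(\beta'^2-\beta^2)\geq-2\pi\bar\beta^2\geq-\frac1k\int Z^2$, and so
\begin{equation}\label{eq:J0}
J_0\geq\frac34\int Z^2 .
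\end{equation}

\emph{Step 3. An exact derivative.} From $R'C=Z+2\omega RS+RS\psi'$ we get
\[
(R^2S^3C)'=2\beta S^2Z+4\omega\beta^2S^2+(3-2S^2)\beta^2\psi' .
\]
We subtract $\frac23\omega\theta$ times this expression, whose integral is zero, in \eqref{eq:J}. With \eqref{eq:J0} this yields
\begin{align*}
J\geq{}&\int\Big(\frac34Z^2-\frac43\omega\theta\beta S^2Z\Big)\\
&+\theta\int\beta^2\Big(\frac{1+T}{T^2}\psi'^2+\frac{2\omega S^2}T\Big(\theta+\frac23T\Big)\psi'+\omega^2S^2\Big(\frac{3+\theta}T-\frac83\Big)\Big).
\end{align*}
Minimize the integrands pointwise in $Z$ and in $\psi'$, and recall that $\theta S^2=1-T$. The result is $J\geq\theta\omega^2\int\beta^2S^2\,\Xi$, where
\[
\Xi:=\frac{3+\theta}T-\frac83-\frac{16}{27}(1-T)-\frac{S^2(\theta+\frac23T)^2}{1+T}.
\]
Now $(3+\theta)/T\geq3+3(1-T)+\theta$, while
\[
\frac{S^2(\theta+\frac23T)^2}{1+T}=\frac{\theta^2S^2+\frac43T(1-T)+\frac49S^2T^2}{1+T}\leq\theta+\frac23(1-T)+\frac29 .
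\]
Thus $\Xi\geq\frac19+\big(3-\frac23-\frac{16}{27}\big)(1-T)\geq\frac19$. Finally, $\omega^2\beta^2S^2=\rho^2S^4\geq\rho^2\sin^4\phi=b^4/\rho^2$.
\end{proof}

\begin{proposition}\label{prop:modulus}
Let $K$ be a zonoid and $\kappa<-d-2$. For every nonzero $u\in H^1(M,\RR^{d+1})$,
\begin{equation}\label{eq:strong}
\Ek(u)\geq\theta\,\cD(|u|)+\frac\theta9\,\frac{\cA(u_\tau)^2}{\int H|u|^2}.
\end{equation}
\end{proposition}

\begin{proof}
The image of a smooth map $M\to\RR^{d+1}$ has measure zero, so smooth fields without zeros are dense in $H^1$. By lower semicontinuity of $\cD(|u|)$, it suffices to consider such fields.

Along a great circle write $U=ac+bc'+U^\perp$, where $U^\perp$ is orthogonal to the plane of $c$. Then $U'=(a'-b)c+(b'+a)c'+(U^\perp)'$. With $\rho$ and $J$ as in Lemma~\ref{lem:circle}, the inner integral in \eqref{eq:Ecircles} equals
\[
J+\int_0^{2\pi}\big(\theta\rho'^2+|(U^\perp)'|^2\big)\dd t .
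\]
We have $(|U|')^2\leq\rho'^2+|(U^\perp)'|^2$ and $\rho\leq|U|$. Lemma~\ref{lem:circle} and \eqref{eq:Dcircles} therefore give
\[
\Ek(u)\geq\theta\,\cD(|u|)+\frac\theta9\int\!\!\int_0^{2\pi}\frac{b^4}{|U|^2}\dd t\dd m .
\]
By \eqref{eq:circles}, $\iint b^2\dd t\dd m=\cA(u_\tau)$ and $\iint|U|^2\dd t\dd m=\int H|u|^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:convex}}]
(a) The two sufficient conditions follow from $\lambda_{\max}<H$, $\gamma(2d+1)=1$ and $\gamma<2$.

Assume first that $\kappa\geq-d-2$, and set
\[
u_e:=e_\tau+r(e\cdot n)n=e-\frac\gamma2(e\cdot n)n .
\]
Adding $u_e$ to $u$ adds the constant $e$ to $w$. By \eqref{eq:squaresr} and Lemma~\ref{lem:B}(i), it follows that $\Ek(u+u_e)=\Ek(u)$. The linear map $e\mapsto\int Hu_e$ is positive definite, so after adding a suitable $u_e$ we may assume $\int Hu=0$. Then $\cD(u)\geq\int H|u|^2$ by \eqref{eq:colesanti}, and \eqref{eq:Er} gives
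\[
\Ek(u)\geq\frac{2-r}r\int Hf^2+\int\big(H|v|^2-\gamma Av\cdot v\big)\geq0 .
\]
If $\Ek(u)=0$, then $v=0$, because $HI-\gamma A$ is positive definite. For $r<2$ also $f=0$. For $r=2$, that is $\kappa=-d-2$, formula \eqref{eq:squaresk} gives $\Ek(fn)=\cD(f)$, which vanishes exactly when $f$ is constant. This proves \eqref{eq:poincareM} and \eqref{eq:extremals} for $\kappa\geq-d-2$.

For $\kappa<-d-2$ we have $\Ek(u)=\mathcal E_{-d-2}(u)+(k-4)\cA(v)\geq0$. Equality holds exactly when $v=0$ and $f$ is constant.

\smallskip
(b) For $\kappa>2d+1$, part (a) gives $\Fk\geq\mathcal F_{2d+1}\geq\cN$ on every ovaloid. To see that the constant $1$ cannot be increased, we use the tangent field $v=(-n_2,n_1,0,\dots,0)$. By \eqref{eq:e},
\[
\Fk(v)=\int H|v|^2,\qquad\cN(v)=\int Av\cdot v .
\]
Let $M$ be the ellipsoid of points $x=(y_1,y_2,Ly_3,\dots,Ly_{d+1})$, $y\in\Sp^d$. Put $E=\operatorname{diag}(1,1,L^{-2},\dots,L^{-2})$ and $P=I-n\otimes n$. Then $n=Ex/|Ex|$, $A=PEP/|Ex|$, and the area element is $L^{d-1}|Ex|\dd y$. As $L\to\infty$, for almost every $y$ the vector $v$ tends to a unit vector $v_\infty$, and $PEP\to v_\infty\otimes v_\infty$. By bounded convergence, $L^{1-d}\Fk(v)$ and $L^{1-d}\cN(v)$ both tend to $|\Sp^d|$, so their ratio tends to $1$.

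Now let $d=2$ and suppose that \eqref{eq:poincareM} holds for all $\kappa$. Letting $\kappa\to\infty$ shows that $\cB\geq0$ on tangent fields. Let $v^i=e_i\times n$, where $e_1,e_2,e_3$ is the standard basis. Since $\sum_iv^i\otimes v^i=I-n\otimes n$, formula \eqref{eq:e} gives $\sum_i\cB(v^i)=2\int H-2\int H=0$. So each $v^i$ minimizes $\cB$, and
\[
0=\cB(v^i,z)=\int(Hv^i-2Av^i)\cdot z\qquad\text{for all tangent fields }z .
\]
The vectors $v^i$ span each tangent plane. Hence $A=\frac H2I$, and $M$ is a round sphere.

\smallskip
(c) Write $X$, $Y$, $\cB$ for the terms in \eqref{eq:squaresr}, so that $\cD(w)=X+Y$. If $-d-2\leq\kappa\leq0$, then $1\leq r\leq2$ and the constant in \eqref{eq:twisted} is $r(2-r)$. By Lemma~\ref{lem:B}(ii),
\[
\Ek(u)-r(2-r)\cD(w)=(r^2-1)X+(r-1)^2(X+\cB)\geq0 .
\]
Equality holds for $w=n$, and $\cD(n)>0$, so the constant is optimal.

If $\kappa>0$, then $0<r<1$ and the constant is $r^2$. By Lemma~\ref{lem:B}(iii),
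\[
\Ek(u)-r^2\cD(w)=2r(1-r)Y+(1-r)^2\cB\geq0 .
\]
For $w=gn$ we have $\cB=0$ and $Y/X=\int Hg^2/\cD(g)$. This ratio can be made arbitrarily small, so $r^2$ is optimal.

\smallskip
(d) For zonoids the inequality is contained in \eqref{eq:strong}. In case of equality, \eqref{eq:strong} forces $v=0$. Then $\Ek(u)=\cD(f)=\cD(|u|)$, and $f$ is constant because $\theta<1$.

To prove optimality, let $M$ be any ovaloid, let $e$ be a unit vector, put $\ell:=e\cdot n$, and consider
\begin{equation}\label{eq:test}
u^\eps:=(1+\eps\ell)n+\frac{2\eps}ke_\tau,\qquad|u^\eps|=1+\eps\ell+\frac{2\eps^2}{k^2}(1-\ell^2)+O(\eps^3)\quad\text{in }C^1(M).
\end{equation}
For $u^\eps$ the last two terms of \eqref{eq:squaresk} vanish, by \eqref{eq:e} and Lemma~\ref{lem:B}(i). Since $\cD(\ell,\ell^2)=\int H\ell^3$, we obtain
\begin{equation}\label{eq:expansion}
\Ek(u^\eps)=\theta\eps^2\cD(\ell),\qquad\cD(|u^\eps|)=\eps^2\cD(\ell)-\frac{4\eps^3}{k^2}\int H\ell^3+O(\eps^4).
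\end{equation}
Thus no constant larger than $\theta$ is possible.

As $\eps$ can have either sign, \eqref{eq:expansion} also shows that $\theta$ itself is not admissible if $\int H\ell^3\neq0$. Such ovaloids exist. Let $Y_3\neq0$ be the component of $(e\cdot y)^3$ in the spherical harmonics of degree $3$, and take the support function $h=1+\eta Y_3$ on $\Sp^d$, with $\eta\neq0$ small. Then $\tr\cof W=d+\eta(d-1)(\Delta+d)Y_3+O(\eta^2)$, and \eqref{eq:gauss} gives
\[
\int H\ell^3=-\eta(d-1)(2d+6)\int_{\Sp^d}Y_3^2+O(\eta^2)\neq0 .
\]

Finally, let $M$ be arbitrary and $s:=\frac45\theta$. Then $(1-s)(k-s)=4+ks/4-s(1-s)\geq4$. The pointwise bound $(\partial_j|u|)^2\leq(\partial_jf)^2+|D_jv|^2$ gives $\cD(|u|)\leq\cD(f)+\cA(v)+\cB(v)$. By \eqref{eq:squaresk}, \eqref{eq:XY} and Lemma~\ref{lem:B}(ii),
\begin{align*}
\Ek(u)-s\,\cD(|u|)&\geq(1-s)\cD(f)-4\int v\cdot\nabla f+(k-s)\cA(v)+(1-s)\cB(v)\\
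&\geq(k-s)\,X\Big(\frac{2f}{k-s},v\Big)+(1-s)\cB(v)\geq0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sphere}}]
The unit ball is a zonoid, and on $\Sp^d$ we have $A=I$ and $2\lambda_{\max}=2\leq d=H$. All the assertions follow from parts (a), (c) and (d) of Theorem~\ref{thm:convex}.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sobolev}}]
(i) Let $\kappa<-d-2$. Combining \eqref{eq:modulus} with \eqref{eq:beckner} for the function $|u|$ gives \eqref{eq:sobolev} with $\Lambda=d\,\theta$. Equality implies equality in \eqref{eq:modulus}, so that $u$ is a constant multiple of $n$. For the fields \eqref{eq:test}, a Taylor expansion and \eqref{eq:expansion} give
\[
\cH_p(u^\eps)=\eps^2\|\ell\|_2^2+O(\eps^3),\qquad|\Sp^d|^{-1}\Ek(u^\eps)=d\,\theta\,\eps^2\|\ell\|_2^2 .
\]
Hence $d\,\theta$ is optimal.

For $\kappa=0$ the inequality follows from $|\nabla u|\geq|\nabla|u||$ and \eqref{eq:beckner}, and fields with a fixed direction show that $d$ is optimal. For the remaining values of $\kappa$ we have $r\neq1$. Then $|u_e|^2=|e|^2+(r^2-1)(e\cdot n)^2$ is not constant when $e\neq0$. Thus $\Ek(u_e)=0<\cH_p(u_e)$, and the best constant is $0$.

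(ii) We use the substitution $\tilde u=|u|^{p/2-1}u$, which is standard in the study of $L^p$-dissipativity \cite{CM}. Almost everywhere,
\[
\nabla u:\nabla\big(|u|^{p-2}u\big)=|\nabla\tilde u|^2-(1-2/p)^2\big|\nabla|\tilde u|\big|^2 .
\]
For $\kappa\leq-d-2$, inequality \eqref{eq:Lp} therefore reads $\Ek(\tilde u)\geq(1-2/p)^2\int_{\Sp^d}|\nabla|\tilde u||^2$. By \eqref{eq:modulus} it holds if $(1-2/p)^2\leq1-4/k$, that is, if $k\geq p^2/(p-1)$. Otherwise it fails for $\tilde u=u^\eps$ with $\eps$ small, by \eqref{eq:expansion}. This field has no zeros, so it corresponds to a smooth $u$. In particular \eqref{eq:Lp} fails at $\kappa=-d-2$. Its left side minus its right side is nonincreasing in $\kappa$, so it fails for all larger $\kappa$ as well.
\end{proof}

\end{document}
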